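\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\dx}{\,dx}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Second-order Ambrosio-Tortorelli approximation]{A short proof of the second-order\\ Ambrosio-Tortorelli approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burger, Esposito, and Zeppieri proved that the Ambrosio-Tortorelli functionals still $\Gamma$-converge to the Mumford-Shah functional when the edge variable is penalized through its Hessian or its Laplacian. We give one short proof for both models and all dimensions. The lower bound follows from a pointwise inequality of Modica-Mortola type and from the chain rule in $BV$, applied to sine functions. It uses no slicing, blow-up, or elliptic regularity, and it does not rely on the first-order theorem. For the Laplacian model the proof also shows that the boundary condition is optional and that a Lipschitz boundary suffices.

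\vspace{3pt}\noindent{\bf Keywords}: $\Gamma$-convergence, Mumford-Shah functional, second-order phase fields, chain rule in $BV$.

\vspace{3pt}\noindent{\it 2020 Mathematics Subject Classification:} 49J45, 26B30, 49Q20.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In the segmentation model of Mumford and Shah \cite{MS}, the edges of an image are the jumps of a function $u$, whose energy is
\[
\alpha\int_\Om|\nabla u|^2\dx+\beta\,\Hn(S_u).
\]
Ambrosio and Tortorelli \cite{AT90,AT92} obtained this energy as a $\Gamma$-limit of elliptic functionals, the best known of which are
\[
\alpha\int_\Om v^2|\nabla u|^2\dx+\frac\beta2\int_\Om\Big(\frac{(1-v)^2}{\e}+\e|\nabla v|^2\Big)dx .
\]
Here the sharp cost of an edge comes from the trick of Modica and Mortola \cite{MM}: by Young's inequality, the last integrand dominates $|\nabla(1-v)^2|$.

Burger, Esposito, and Zeppieri \cite{BEZ} showed that the limit is unchanged if the second term is replaced by
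\[
\frac{\beta}{2\sqrt2}\int_\Om\Big(\frac{(1-v)^2}{\e}+\e^3|\nabla^2v|^2\Big)dx
\quad\text{or}\quad
\frac{\beta}{2\sqrt2}\int_\Om\Big(\frac{(1-v)^2}{\e}+\e^3|\Delta v|^2\Big)dx,
\]
assuming in the latter case that $\partial\Om$ is $C^2$ and $v=1$ on $\partial\Om$. Their lower bound begins in one dimension, where each transition of $v$ is located, rescaled, and extended to a competitor for an optimal profile problem. Slicing then gives the Hessian case. The Laplacian case takes a further blow-up argument and elliptic estimates. Bach \cite{B} obtained anisotropic versions of the result. For a related fracture energy, Negri \cite{N} avoided the blow-up by passing locally from the Laplacian to the Hessian. His proof retains the one-dimensional analysis and the slicing, and it takes the bulk estimate from the first-order theory. See also \cite{GMNPR} for a model with linear potential.

The starting point of this note is that a Modica-Mortola trick is available at second order too. Put $w=1-v$ and fix a direction $\xi$. Up to a term that vanishes in the sense of distributions, the edge energy density controls, with the sharp constant, the $\xi$-derivative of
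\[
\Phi=w^2+\e^2(\partial_\xi w)^2
\]
(Proposition \ref{p:MM}). Moreover $(1-\Phi)^+$ is small wherever $v$ is. Differentiating $g(u)(1-\Phi)^+$, with $|g|\le1$, and letting $\e\to0$, we find
\begin{equation}\label{e:key}
|D(g(u))|\le \Lip(g)\,h\,\Ln+2\mu ,
\end{equation}
where $h$ is the weak limit of $|v\nabla u|$ and $\mu$ is that of the edge energy density. Now take $g(t)=\sin(kt+s)$. Large frequencies $k$ exclude a Cantor part and give $|\nabla u|\le h$. A sine wave with a crest and a trough at the two sides of a jump gives $\Hn\llcorner S_u\le\mu$. This is the whole lower bound. For the upper bound we compose a profile with a mollified distance function and use dominated convergence. The result is Theorem \ref{t:main}, and the convergence of minimizers is deduced in Theorem \ref{t:min}.

Several of the ingredients have precedents. Detecting $SBV$ by the chain rule with oscillating functions is the idea behind the proofs of the $SBV$ compactness theorem by Ambrosio \cite{A} and by Alberti and Mantegazza \cite{AM}, and Proposition \ref{p:SBV} is a variant of their criterion. Multiplying a bounded function of $u$ by a cut-off built from $v$ is the usual way to prove compactness for first-order functionals. Proposition \ref{p:HL} is a distributional form of the localization in \cite{N}; a related integration by parts appears in \cite{HPS,BEZ}. The algebra in Section \ref{s:profile} is of the kind used for the Hardy-Littlewood inequality between a function and its first two derivatives \cite[Chapter VII]{HLP}. What is new, to our knowledge, is the cut-off $(1-\Phi)^+$ and the resulting direct proof of \eqref{e:key}.

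Apart from textbook facts, we quote only a density theorem in $SBV^2$. It enters the upper bound alone, where it takes the place of the density theorem \cite{C} used in \cite{BEZ}.

\section{Notation and preliminaries}

\noindent We fix $n\ge1$, $\alpha,\beta>0$, and a bounded open Lipschitz set $\Om\subset\R^n$. The parameter $\e>0$ runs through a sequence tending to $0$. Matrices carry the Frobenius norm, so that $|\Delta w|^2\le n|\nabla^2w|^2$. We write $t^+=\max\{t,0\}$ and $\tau_N(t)=\max\{-N,\min\{t,N\}\}$.

Our notation for $BV$ functions is that of \cite{AFP}. For $u\in BV(\Om)$, we let $\tilde Du=\nabla u\,\Ln+D^cu$ be the diffuse part of $Du$, and $\tilde u$ the approximate limit of $u$ outside $S_u$. The traces $u^+\ne u^-$ are defined on the jump set $J_u$, which is $\Hn$-almost all of $S_u$. If $g\in C^1(\R)$ is Lipschitz, the chain rule \cite[Theorem 3.96]{AFP} gives
\begin{equation}\label{e:chain}
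|D(g(u))|=|g'(\tilde u)|\,|\tilde Du|+|g(u^+)-g(u^-)|\,\Hn\llcorner S_u ,
\end{equation}
and the two measures on the right are mutually singular.

The space $SBV(\Om)$ is defined by $D^cu=0$, and $GSBV(\Om)$ consists of those $u\in L^1(\Om)$ with $\tau_N(u)\in SBV(\Om)$ for all $N$. For such $u$, as $N\to\infty$,
\begin{equation}\label{e:trunc}
|\nabla\tau_N(u)|\nearrow|\nabla u|\ \text{ a.e.},\qquad \Hn(S_{\tau_N(u)})\nearrow\Hn(S_u);
\end{equation}
see \cite[Section 4.5]{AFP}. The subspaces $SBV^2(\Om)$ and $GSBV^2(\Om)$ are defined by $|\nabla u|\in L^2(\Om)$ and $\Hn(S_u)<\infty$. They coincide if $n=1$.

The density theorem we need is due to De Philippis, Fusco, and Pratelli, and is part of \cite[Theorem C]{DFP}. For $n=1$ it is trivial, with $u_j=u$ and $M_j=S_u$.

\begin{proposition}\label{p:dense}
For every $u\in SBV^2(\Om)$ there are $u_j\in SBV^2(\Om)$ and compact $C^1$ hypersurfaces $M_j\subset\subset\Om$, with possibly empty $C^1$ boundary, such that $J_{u_j}\subset M_j$, $\Hn(M_j\setminus J_{u_j})=0$, and
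\[
u_j\to u\ \text{in }L^1(\Om),\qquad \nabla u_j\to\nabla u\ \text{in }L^2(\Om;\R^n),\qquad \Hn(J_{u_j}\triangle J_u)\to0 .
\]
\end{proposition}

For $w\in W^{2,2}(\Om)$ we introduce the densities
\[
H_\e(w):=\frac1{2\sqrt2}\Big(\frac{w^2}{\e}+\e^3|\nabla^2w|^2\Big),\qquad
L_\e(w):=\frac1{2\sqrt2}\Big(\frac{w^2}{\e}+\e^3|\Delta w|^2\Big).
\]
To treat all boundary conditions together, we fix any set $V$ such that
\[
1+C_c^\infty(\Om)\subset V\subset W^{2,2}(\Om).
\]
For $(u,v)\in W^{1,2}(\Om)\times V$ with $v\nabla u\in L^2(\Om;\R^n)$ we set
\begin{align*}
\F_\e(u,v)&:=\alpha\int_\Om v^2|\nabla u|^2\dx+\beta\int_\Om H_\e(1-v)\dx,\\
\E_\e(u,v)&:=\alpha\int_\Om v^2|\nabla u|^2\dx+\beta\int_\Om L_\e(1-v)\dx,
\end{align*}
and for $u\in GSBV^2(\Om)$ we set
\[
\MS(u,1):=\alpha\int_\Om|\nabla u|^2\dx+\beta\,\Hn(S_u).
\]
All three functionals equal $+\infty$ elsewhere in $L^1(\Om)\times L^1(\Om)$.

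\section{A Modica-Mortola inequality and the optimal profile}\label{s:profile}

\noindent The constant $2\sqrt2$ comes from a single application of Young's inequality.

\begin{proposition}\label{p:MM}
Let $w\in W^{2,2}(\Om)$ and $\xi\in\mathbb S^{n-1}$. Then $\Phi:=w^2+\e^2(\partial_\xi w)^2$ belongs to $W^{1,1}(\Om)$, and
\begin{equation}\label{e:MM}
|\partial_\xi\Phi|\le 2H_\e(w)+\frac{\e}{\sqrt2}\,\partial_\xi^2(w^2)\qquad\text{a.e. in }\Om .
\end{equation}
\end{proposition}

\begin{proof}
Products of two $W^{1,2}$ functions lie in $W^{1,1}$, so $\Phi\in W^{1,1}(\Om)$ and $w^2\in W^{2,1}(\Om)$. Denoting $\partial_\xi$ by a prime, we have
\begin{align*}
\sqrt2\,|\Phi'|=2\sqrt2\,|w'|\,|w+\e^2w''|
&\le 2\e(w')^2+\frac{(w+\e^2w'')^2}{\e}\\
&=\frac{w^2}{\e}+\e^3(w'')^2+\e\,(w^2)'' ,
\end{align*}
and $|w''|\le|\nabla^2w|$.
\end{proof}

The case of equality supplies the profile for the upper bound.

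\begin{proposition}\label{p:profile}
For every $\sigma>0$ there are $f\in C^\infty(\R)$ and $T>3\delta>0$ such that $f=0$ on $(-\infty,2\delta]$, $f=1$ on $[T-\delta,\infty)$, and
\[
\int_0^\infty\big((1-f)^2+(f'')^2\big)\,dt\le\sqrt2\,(1+\sigma).
\]
\end{proposition}

\begin{proof}
The function $p(t)=e^{-t/\sqrt2}\big(\cos\frac t{\sqrt2}+\sin\frac t{\sqrt2}\big)$ solves $p+p''=-\sqrt2\,p'$ with $p(0)=1$ and $p'(0)=0$. Therefore
\[
p^2+(p'')^2+(p^2)''=4(p')^2=-\sqrt2\,\big(p^2+(p')^2\big)',
\]
and integration gives $\int_0^\infty(p^2+(p'')^2)\,dt=\sqrt2$. Redefine $p$ as $1$ for $t<0$, which keeps it in $W^{2,2}_{\rm loc}(\R)$. Translate it slightly to the right, mollify it at a smaller scale, and cut it off near $+\infty$. The result is as close to $p$ in $W^{2,2}(0,\infty)$ as we wish, and we call it $1-f$.
\end{proof}

\section{The two models}

\noindent We first check that the two edge energies have the same local limits, and that \eqref{e:key} implies the Mumford-Shah bounds. We then prove the $\Gamma$-convergence theorem and apply it to minimization problems.

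\subsection{Two auxiliary results}

\begin{proposition}\label{p:HL}
Let $w_\e\in W^{2,2}(\Om)$ satisfy $\sup_\e\int_\Om L_\e(w_\e)\dx<\infty$. Then $\e|\nabla w_\e|^2$ is bounded in $L^1_{\rm loc}(\Om)$, and $H_\e(w_\e)-L_\e(w_\e)\to0$ in the sense of distributions.
\end{proposition}

\begin{proof}
The identities
\begin{align*}
|\nabla w|^2&=\tfrac12\Delta(w^2)-w\Delta w,\\
|\nabla^2w|^2-|\Delta w|^2&=\Delta\big(|\nabla w|^2\big)-\sum_{i,j}\partial_i\partial_j(\partial_iw\,\partial_jw)
\end{align*}
hold for smooth $w$, hence in the sense of distributions for $w\in W^{2,2}(\Om)$. Since $\e|w\Delta w|\le\sqrt2\,L_\e(w)$, testing the first one with a cut-off function gives the first claim. In particular $\e^3|\nabla w_\e|^2\to0$ in $L^1_{\rm loc}(\Om)$. The second identity, multiplied by $\e^3$, then gives the second claim.
\end{proof}

\begin{proposition}\label{p:SBV}
Let $u\in L^1(\Om)$, $0\le h\in L^2(\Om)$, and let $\mu$ be a finite positive Radon measure on $\Om$. Suppose that, for every Lipschitz $g\colon\R\to[-1,1]$, the function $g(u)$ belongs to $BV(\Om)$ and satisfies \eqref{e:key}. Then
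\[
u\in GSBV^2(\Om),\qquad |\nabla u|\le h\ \text{ a.e.},\qquad \Hn(S_u)\le\mu(\Om).
\]
\end{proposition}

\begin{proof}
The choice $g=\tau_N/N$ shows that $\tau_N(u)\in BV(\Om)$, and $\tau_N(u)$ inherits the hypothesis because $\Lip(g\circ\tau_N)\le\Lip(g)$. By \eqref{e:trunc} we may therefore assume that $u\in BV(\Om)$.

Fix $k>0$ and insert $g(t)=\sin(kt+s)$, $s\in\mathbb Q$, in \eqref{e:chain} and \eqref{e:key}. Taking the pointwise supremum of these countably many densities with respect to $|\tilde Du|+\Hn\llcorner S_u$, we get
\[
k\,|\tilde Du|+2\,\Big|\sin\frac{k(u^+-u^-)}2\Big|\,\Hn\llcorner S_u\le k\,h\,\Ln+2\mu .
\]
Dividing by $k$ and letting $k\to\infty$ yields $|\tilde Du|\le h\,\Ln$, that is, $D^cu=0$ and $|\nabla u|\le h$. Restricting instead to the Lebesgue null set $S_u$ and taking the supremum over rational $k$ yields $\Hn\llcorner S_u\le\mu$, because $u^+\ne u^-$.
\end{proof}

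\subsection{The $\Gamma$-limit}

\begin{theorem}\label{t:main}
Both $(\F_\e)$ and $(\E_\e)$ $\Gamma$-converge to $\MS$ in $L^1(\Om)\times L^1(\Om)$.
\end{theorem}

\begin{proof}
Let $(\G_\e,G_\e)$ stand for either $(\F_\e,H_\e)$ or $(\E_\e,L_\e)$.

\medskip
\textit{Step 1: liminf-inequality.}
Let $(u_\e,v_\e)\to(u,v)$ in $L^1(\Om)\times L^1(\Om)$ and put $w_\e:=1-v_\e$. We may assume that the lower limit of $\G_\e(u_\e,v_\e)$ is finite and, passing to a subsequence, that it is a limit of finite values. Then $w_\e\to0$ in $L^2(\Om)$, so $v=1$. Along a further subsequence,
\[
|v_\e\nabla u_\e|\rightharpoonup h\ \text{ in }L^2(\Om),\qquad G_\e(w_\e)\,\Ln\overset{*}{\rightharpoonup}\mu\ \text{ as measures on }\Om ,
\]
and by lower semicontinuity of norms
\begin{equation}\label{e:lsc}
\lim_{\e\to0}\G_\e(u_\e,v_\e)\ge\alpha\int_\Om h^2\dx+\beta\,\mu(\Om).
\end{equation}
Since $L_\e\le nH_\e$, Proposition \ref{p:HL} applies to both models. Thus in both cases $\e\nabla w_\e\to0$ in $L^2_{\rm loc}$, and $H_\e(w_\e)\to\mu$ in the sense of distributions.

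Fix $\xi\in\mathbb S^{n-1}$ and a Lipschitz function $g\colon\R\to[-1,1]$, and set
\[
\Phi_\e:=w_\e^2+\e^2(\partial_\xi w_\e)^2,\qquad \psi_\e:=(1-\Phi_\e)^+ .
\]
Both $\psi_\e$ and $g(u_\e)$ lie in $W^{1,1}(\Om)\cap L^\infty(\Om)$. As $\Phi_\e\to0$ in $L^1_{\rm loc}(\Om)$, their product tends to $g(u)$ in $L^1_{\rm loc}(\Om)$. Moreover
\[
0\le\psi_\e\le|1-w_\e^2|\le(1+|w_\e|)\,|v_\e| .
\]
The product rule and \eqref{e:MM} therefore give
\begin{align*}
\partial_\xi\big(g(u_\e)\psi_\e\big)
&\le\Lip(g)\,\psi_\e|\nabla u_\e|+|\partial_\xi\Phi_\e|\\
&\le\Lip(g)\,(1+|w_\e|)\,|v_\e\nabla u_\e|+2H_\e(w_\e)+\frac{\e}{\sqrt2}\,\partial^2_\xi(w_\e^2).
\end{align*}
Both $|w_\e|\,|v_\e\nabla u_\e|$ and $w_\e^2$ tend to $0$ in $L^1(\Om)$, the former by the Cauchy-Schwarz inequality. Passing to the limit in the sense of distributions, we obtain
\[
D_\xi(g(u))\le\lambda:=\Lip(g)\,h\,\Ln+2\mu .
\]
The same holds for $-\xi$, so $D_\xi(g(u))$ is a finite measure. Since $\xi$ is arbitrary and $\lambda$ does not depend on it, $g(u)\in BV(\Om)$ and $|D(g(u))(B)|\le\lambda(B)$ for every Borel set $B\subset\Om$. This proves \eqref{e:key}. By Proposition \ref{p:SBV}, $u\in GSBV^2(\Om)$ and the right-hand side of \eqref{e:lsc} is at least $\MS(u,1)$.

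\medskip
\textit{Step 2: limsup-inequality.}
Let $M\subset\subset\Om$ be a hypersurface as in Proposition \ref{p:dense}, let $u\in L^\infty(\Om)\cap W^{1,2}(\Om\setminus M)$, and let $\sigma>0$. We claim that there are $u_\e\in W^{1,2}(\Om)$ and $v_\e\in1+C_c^\infty(\Om)$, converging in $L^2(\Om)$ to $u$ and $1$, such that
\begin{equation}\label{e:ub}
\limsup_{\e\to0}\G_\e(u_\e,v_\e)\le\alpha\int_\Om|\nabla u|^2\dx+(1+\sigma)\,\beta\,\Hn(M).
\end{equation}
This suffices. Indeed, for a general $u\in GSBV^2(\Om)$, apply Proposition \ref{p:dense} to $\tau_N(u)$, and apply the claim to $M_j$ and $\tau_N(u_j)$. Then let $\sigma\to0$, $j\to\infty$, and $N\to\infty$, and use \eqref{e:trunc} and a diagonal argument.

To prove the claim we may assume that $M\neq\emptyset$ and that $\e$ is small. Take $f,\delta,T$ from Proposition \ref{p:profile} and an even probability density $\rho\in C_c^\infty(B_\delta)$. Let $\theta\colon[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[\delta,\infty)$. With $d:=\operatorname{dist}(\cdot,M)$, define
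\[
d_\e(x):=\frac1\e\int_{\R^n}\rho(z)\,d(x-\e z)\,dz,\qquad v_\e:=f(d_\e),\qquad u_\e:=\theta(d/\e)\,u .
\]
As $d$ is $1$-Lipschitz, we have $|d_\e-d/\e|\le\delta$, and $\e\nabla d_\e$ and $\e^2\nabla^2d_\e$ are uniformly bounded. Hence $v_\e=0$ on $\{d\le\delta\e\}$ and $v_\e=1$ on $\{d\ge T\e\}$. It follows that $u_\e$ and $v_\e$ have the required regularity and convergence, and that $v_\e\nabla u_\e=v_\e\nabla u\to\nabla u$ in $L^2$. It also follows that
\[
q_\e:=2\sqrt2\,\e\,G_\e(1-v_\e)
\]
is uniformly bounded and vanishes on $\{d\ge T\e\}$.

To compute the edge energy, put $m_\e(x):=\e^{1-n}\Hn(M\cap B_{2T\e}(x))$. Since $M$ is a compact $C^1$ manifold with boundary, $r^{1-n}\Hn(M\cap B_r(y))$ is bounded away from $0$ for $y\in M$ and $r\le1$. So $m_\e$ is bounded away from $0$ on $\{d<T\e\}$, uniformly in $\e$. Reading $q_\e/m_\e$ as $0$ outside this set, we get from Fubini's theorem
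\begin{equation}\label{e:fub}
\frac1\e\int_\Om q_\e\dx=\int_M\int_{B_{2T}}\frac{q_\e(y+\e z)}{m_\e(y+\e z)}\,dz\,d\Hn(y),
\end{equation}
with a uniformly bounded integrand.

Fix $y\in M\setminus\partial M$, let $\nu$ be a unit normal at $y$, and write $t=t(z):=\langle z,\nu\rangle$. Near $y$ the set $M$ is a $C^1$ graph over its tangent plane. Thus $d(y+\e z)/\e\to|t|$ locally uniformly in $z$, and for $z\in B_{2T}$
\[
m_\e(y+\e z)\to\Hn\big(\nu^\perp\cap B_{2T}(z)\big)=:a(t)>0 .
\]
Consequently $v_\e(y+\e\,\cdot)\to f(\rho*|t|)$ in $C^2_{\rm loc}(\R^n)$. This limit equals $f(|t|)$: where $|t|\ge\delta$ we have $\rho*|t|=|t|$ because $\rho$ is even, and elsewhere both arguments of $f$ are at most $2\delta$. The Hessian and the Laplacian of $f(|t|)$ both have modulus $|f''(|t|)|$. So, for either model,
\[
q_\e(y+\e z)\to q(|t|),\qquad\text{where } q:=(1-f)^2+(f'')^2 .
\]
Finally, $a(t)$ is also the area of the section of $B_{2T}$ at height $t$, so that
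\[
\int_{B_{2T}}\frac{q(|t|)}{a(t)}\,dz=\int_{-2T}^{2T}q(|t|)\,dt\le2\sqrt2\,(1+\sigma).
\]
Since $\Hn(\partial M)=0$, dominated convergence in \eqref{e:fub} proves \eqref{e:ub}.
\end{proof}

\begin{remark}
In the numbering of the arXiv version of \cite{BEZ}, Theorems 4.1 and 4.2 there concern $\F_\e$ with $V=W^{2,2}(\Om)$, Theorem 4.4 concerns $\E_\e$ with $V=1+W^{2,2}_0(\Om)$, and Theorem 5.3 concerns $\E_\e$ with $V=1+(W^{1,2}_0\cap W^{2,2})(\Om)$ on a $C^2$ domain. All are cases of Theorem \ref{t:main}. For $\E_\e$ with $V=W^{2,2}(\Om)$, the limit is identified in \cite[Proposition 5.2]{BEZ} at $u\in GSBV^2(\Om)$, and Step 1 shows that it is infinite elsewhere.

Step 1 uses no regularity of $\partial\Om$. In Step 2 we chose Proposition \ref{p:dense} over polyhedral approximation because it keeps the jumps away from $\partial\Om$, so that $v_\e$ meets the boundary conditions.
\end{remark}

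\subsection{Convergence of minimization problems}
Fix $\gamma>0$, a datum $u_0\in L^2(\Om)$, and numbers $\eta_\e\ge0$ with $\eta_\e/\e\to0$. With $\G_\e=\F_\e$ or $\G_\e=\E_\e$, set
\begin{align*}
\mathcal I_\e(u,v)&:=\G_\e(u,v)+\eta_\e\int_\Om|\nabla u|^2\dx+\gamma\int_\Om|u-u_0|^2\dx&&\text{on }W^{1,2}(\Om)\times V,\\
\mathcal I(u)&:=\MS(u,1)+\gamma\int_\Om|u-u_0|^2\dx&&\text{on }GSBV^2(\Om).
\end{align*}

\begin{theorem}\label{t:min}
The functional $\mathcal I$ has a minimum, and $\inf\mathcal I_\e\to\min\mathcal I$. If $\mathcal I_\e(u_\e,v_\e)-\inf\mathcal I_\e\to0$, then a subsequence of $(u_\e,v_\e)$ converges in $L^1(\Om)\times L^1(\Om)$ to $(u,1)$, where $u$ minimizes $\mathcal I$.
\end{theorem}

\begin{proof}
In the construction for \eqref{e:ub} we have $\Ln(\{d\le\delta\e\})\le\int_\Om q_\e\dx=O(\e)$, whence $\eta_\e\int_\Om|\nabla u_\e|^2\dx=O(\eta_\e/\e)\to0$. If $u\in L^2(\Om)$, all the approximations in Step 2 converge in $L^2(\Om)$. Therefore $\limsup_\e\inf\mathcal I_\e\le\inf\mathcal I<\infty$.

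Now let $(u_\e,v_\e)$ be as in the statement. Put $w_\e:=1-v_\e$ and $\zeta_\e:=(1-w_\e^2)^+\le2|v_\e|$. Then
\[
\big|\nabla\big(\tau_N(u_\e)\zeta_\e\big)\big|\le2|v_\e\nabla u_\e|+N\Big(\frac{w_\e^2}\e+\e|\nabla w_\e|^2\Big),
\]
which is bounded in $L^1_{\rm loc}(\Om)$ by Proposition \ref{p:HL}. So for each $N$ the uniformly bounded sequence $\tau_N(u_\e)\zeta_\e$ is precompact in $L^1(\Om)$. The same is true of $\tau_N(u_\e)$, as $\zeta_\e\to1$ in $L^1(\Om)$. Since $\|u_\e-\tau_N(u_\e)\|_{L^1}\le\|u_\e\|^2_{L^2}/N$ and $(u_\e)$ is bounded in $L^2(\Om)$, the sequence $(u_\e)$ is precompact in $L^1(\Om)$ as well.

Along any subsequence with $u_\e\to u$, Step 1 and Fatou's lemma give $\mathcal I(u)\le\liminf_\e\inf\mathcal I_\e$. Together with the first paragraph, this proves all the assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti and C. Mantegazza, \emph{A note on the theory of SBV functions}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 375--382.

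\bibitem{A} L. Ambrosio, \emph{A new proof of the SBV compactness theorem}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 127--137.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AT90} L. Ambrosio and V. M. Tortorelli, \emph{Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math. \textbf{43} (1990), 999--1036.

\bibitem{AT92} L. Ambrosio and V. M. Tortorelli, \emph{On the approximation of free discontinuity problems}, Boll. Un. Mat. Ital. B (7) \textbf{6} (1992), 105--123.

\bibitem{B} A. Bach, \emph{Anisotropic free-discontinuity functionals as the $\Gamma$-limit of second-order elliptic functionals}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018), 1107--1139.

\bibitem{BEZ} M. Burger, T. Esposito, and C. I. Zeppieri, \emph{Second-order edge-penalization in the Ambrosio-Tortorelli functional}, Multiscale Model. Simul. \textbf{13} (2015); arXiv:1504.05115.

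\bibitem{C} G. Cortesani, \emph{Strong approximation of GSBV functions by piecewise smooth functions}, Ann. Univ. Ferrara Sez. VII \textbf{43} (1997), 27--49.

\bibitem{DFP} G. De Philippis, N. Fusco, and A. Pratelli, \emph{On the approximation of SBV functions}, Rend. Lincei Mat. Appl. \textbf{28} (2017), 369--413.

\bibitem{GMNPR} L. Greco, E. Maggiorelli, M. Negri, A. Patton, and A. Reali, \emph{$AT_1$ fourth-order isogeometric phase-field modeling of brittle fracture}, arXiv:2501.16968.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HPS} D. Hilhorst, L. A. Peletier, and R. Sch\"atzle, \emph{$\Gamma$-limit for the extended Fisher-Kolmogorov equation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{132} (2002), 141--162.

\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

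\bibitem{MS} D. Mumford and J. Shah, \emph{Optimal approximations by piecewise smooth functions and associated variational problems}, Comm. Pure Appl. Math. \textbf{42} (1989), 577--685.

\bibitem{N} M. Negri, \emph{$\Gamma$-convergence for high order phase field fracture: continuum and isogeometric formulations}, Comput. Methods Appl. Mech. Engrg. \textbf{362} (2020); arXiv:1907.09814.

\end{thebibliography}

\end{document}
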